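# An upper limit on the radiation from an electron bunch flying over a surface wave of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radiation of an electron bunch moving above a surface wave on the interface between two transparent dielectrics is considered without expanding in the wave amplitude or in the dielectric contrast. An explicit upper limit is derived for the spectral-angular intensity, valid for every smooth periodic profile, travelling or static. The limit does not depend on the slope of the profile. It grows at most linearly with the height and, away from Rayleigh anomalies, stays bounded as the height tends to infinity. It is finite for lossless media, where the known shape-independent limit on free-electron radiation diverges. Combined with the bunch form factor, it bounds the coherent radiation in terms of the peak current.

## 1 Introduction

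A uniformly moving charge radiates when it passes close to a periodic structure [1]. This effect is used both to generate radiation and to measure electron bunches. A surface acoustic wave can serve as the grating, with the advantage that its period and amplitude are adjustable. Saharian et al. [2] showed that, for any profile of such a wave, the intensity from a monoenergetic bunch is the single-charge intensity times a bunch form factor. They also gave conditions under which the coherent part dominates. Their argument leaves the single-charge factor undetermined. For surface waves this factor has been evaluated at small amplitude or small contrast (see [3] and references therein). For deep static gratings it is computed numerically, one profile at a time [4].

How large the factor can be was studied by Yang et al. [5]. Their shape-independent limit is proportional to $|\chi|^2/\mathrm{Im}\,\chi$, where $\chi$ is the susceptibility, and is therefore infinite for a transparent medium. They also showed that the divergence is real for a sheet beam over a silicon-on-insulator grating, which supports bound states in the continuum. Limits based on sum rules [6, 7] remain finite without absorption, but they restrict the strength of a whole spectral line rather than the height of the spectrum. To our knowledge, no finite limit on the spectral density at a given frequency and velocity has been available for a corrugated lossless dielectric.

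The present paper obtains such a limit for the geometry of [2], for a point charge and all emission directions. The main results are Eqs. (33)–(35) and (39). The starting point is the balance of the momentum normal to the surface, known in diffraction theory as a Rellich identity. It has been used to prove uniqueness and to bound field norms for static scalar gratings [8–10] and for Maxwell's equations in non-trapping media [11, 12]. We also use the logarithmic convexity method [13]. The new steps are to close these estimates for the evanescent field of a charge, to compare the vector problem with a scalar one at no cost in the slope of the profile, and to allow the interface to move.

In Section 2 the intensity is expressed through one reflection coefficient. Section 3 treats the auxiliary scalar problem, and Section 4 derives the limit. The bunch is considered in Section 5.

## 2 Radiation intensity

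We use Gaussian units with $c=1$. Two nonmagnetic media with real constant permittivities $\varepsilon_1$ (above) and $\varepsilon_2$ (below) are separated by the surface

$$
s\equiv x-f(\xi)=0,\qquad \xi=z-v_0t,\qquad -h\le f\le 0. \tag{1}
$$

Here $f$ is any smooth function of period $2\pi/k_0$, and the wave velocity $v_0$ may have either sign or vanish. As in [2], the wave only displaces the boundary. A charge $q$ moves along $x=d>0$, $y=0$, $z=vt$, with $v>0$. We write $\eta=1/\varepsilon$ and assume

$$
0<\varepsilon_1<\varepsilon_2,\qquad \varepsilon_1v^2<1,\qquad v_0<v,\qquad \varepsilon_2v_0^2<1. \tag{2}
$$

Cherenkov emission into the lower medium is allowed.

In the unbounded first medium the field of the charge has $H_z=0$ and

$$
E_z=-\int d\omega\,dk_y\,\frac{iq\kappa_0^2}{2\pi\varepsilon_1\omega\kappa}\,e^{-\kappa|x-d|+i\Phi_0},\qquad
\kappa_0^2=\frac{\omega^2}{v^2}(1-\varepsilon_1v^2),\qquad \kappa^2=\kappa_0^2+k_y^2. \tag{3}
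$$

The surface couples a component with given $\omega>0$ and $k_y$ to the orders

$$
\Phi_m=k_yy+k_mz-\omega_mt,\qquad k_m=\frac{\omega}{v}+mk_0,\qquad \omega_m=\omega+mk_0v_0. \tag{4}
$$

All orders share the value $\Omega=\omega_m-v_0k_m=\omega(1-v_0/v)>0$. We omit the discrete set of frequencies at which some $\omega_m$ vanishes. The normal wave numbers

$$
g_{\alpha m}=(\varepsilon_\alpha\omega_m^2-k_y^2-k_m^2)^{1/2},\qquad \alpha=1,2,
$$

are taken nonnegative or positive imaginary, so that $g_{10}=i\kappa$. Only finitely many orders propagate, and by (2) they have $\omega_m>0$. Put

$$
p=\max_m \mathrm{Re}\,g_{2m},\qquad \mu=\min_m|g_{1m}|\le\kappa,\qquad k_*=\frac{\sqrt{\varepsilon_2}\,\Omega}{\sqrt{1-\varepsilon_2v_0^2}}. \tag{5}
$$

Every real $g_{\alpha m}$ is at most $p$, and $\mu=0$ marks a Rayleigh anomaly. The maximum of $\varepsilon_2(\Omega+v_0k)^2-k^2$ over real $k$ is $k_*^2$. Hence

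$$
k_y^2+p^2\le k_*^2\qquad\text{whenever } p>0. \tag{6}
$$

For $x>0$ the scattered field is a sum of waves $e^{ig_{1m}x+i\Phi_m}$, and for $x<-h$ the field is a sum of waves $e^{-ig_{2m}x+i\Phi_m}$. No such expansion is assumed inside the grooves. As in [2], we take for granted that the problem has a solution, smooth up to the interface from each side. Its uniqueness is shown in Section 3.

We normalize the field so that, above the crests, the zero order of $D_z$ is

$$
\kappa_0\left(e^{\kappa x}-re^{-\kappa x}\right)e^{i\Phi_0}. \tag{7}
$$

Only this order does work on the charge on average. Evaluating $-qE_z$ for the reflected field at the charge, and combining $\pm\omega$, gives the energy loss per unit path:

$$
w(\omega,k_y)\equiv\frac{dW}{dz\,d\omega\,dk_y}=\frac{q^2\kappa_0^2}{\pi\varepsilon_1\omega\kappa}\,e^{-2\kappa d}\,\mathrm{Im}\,r. \tag{8}
$$

Our task is to bound $r$.

Let an overline denote the mean over a period of $\xi$. Let $[a]=a_1-a_2$ be the jump of $a$ across the interface, and $\{a\}=(a_1+a_2)/2$. If a current $(C^t,\mathbf C)$ depends only on $x$ and $\xi$ and is conserved in each medium, the divergence theorem gives

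$$
\frac{d}{dx}\overline{C^x}=\overline{[s_tC^t+\nabla s\cdot\mathbf C]\,\delta(x-f)}. \tag{9}
$$

Subscripts on $s$, and later on $\psi$, denote derivatives.

With $\mathbf n=\nabla s/|\nabla s|$ and the normal velocity $v_n=-s_t/|\nabla s|$, the boundary conditions are

$$
\mathbf n\times[\mathbf E]=v_n[\mathbf H],\qquad \mathbf n\times[\mathbf H]=-v_n[\mathbf D],\qquad [D_n]=[H_n]=0. \tag{10}
$$

They imply that the tangential part of $(\eta-v_n^2)\mathbf D$ is continuous. Thus

$$
\mathbf D_2=Q\mathbf D_1,\qquad Q=\mathbf n\mathbf n^T+\frac{\eta_1-v_n^2}{\eta_2-v_n^2}\,(1-\mathbf n\mathbf n^T). \tag{11}
$$

The real symmetric matrix $Q$ is positive definite, because $v_n^2\le v_0^2<\eta_2$. Consequently

$$
J\equiv(\eta_1-\eta_2)\,\mathrm{Re}\,\mathbf D_1^*\cdot\mathbf D_2=(\eta_1-\eta_2)\,\mathbf D_1^*\cdot Q\mathbf D_1\ge0. \tag{12}
$$

Up to a common factor, the energy and momentum densities and their fluxes are

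$$
U=\mathbf E\cdot\mathbf D^*+|\mathbf H|^2,\qquad \mathbf S=2\mathrm{Re}\,\mathbf E\times\mathbf H^*,\qquad \mathbf P=2\mathrm{Re}\,\mathbf D\times\mathbf H^*,
$$

$$
\Pi_{ij}=U\delta_{ij}-2\mathrm{Re}(E_iD_j^*+H_iH_j^*).
$$

The rule $[ab]=\{a\}[b]+[a]\{b\}$ and Eq. (10) give

$$
\begin{aligned}
[U]&=\mathrm{Re}\left(\{\mathbf E\}\cdot[\mathbf D]^*+\{\mathbf D\}\cdot[\mathbf E]^*+2\{\mathbf H\}\cdot[\mathbf H]^*\right),\\
[\mathbf n\cdot\mathbf S]&=2v_n\mathrm{Re}\left(\{\mathbf E\}\cdot[\mathbf D]^*+\{\mathbf H\}\cdot[\mathbf H]^*\right),\\
v_n[\mathbf P]&=2\mathrm{Re}\left(\mathbf n\,(\{\mathbf D\}\cdot[\mathbf E]^*+\{\mathbf H\}\cdot[\mathbf H]^*)-D_n[\mathbf E]^*-H_n[\mathbf H]^*\right).
\end{aligned}
$$

Since $\mathrm{Re}(\{\mathbf D\}\cdot[\mathbf E]^*-\{\mathbf E\}\cdot[\mathbf D]^*)=J$, it follows that

$$
[s_tU+\nabla s\cdot\mathbf S]=s_tJ,\qquad [s_tP_i+\Pi_{ij}\partial_js]=-J\,\partial_is. \tag{13}
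$$

Now define

$$
A=\Omega^{-1}\,\overline{(S_x-v_0\Pi_{xz})},\qquad T=\overline{\Pi_{xx}}.
$$

We have $s_t+v_0s_z=0$ and $s_x=1$. Therefore (9) and (13) show that $A$ does not depend on $x$, and that

$$
T_--T_+=\overline J, \tag{14}
$$

where $T_+$ and $T_-$ are the values above the crests and below the troughs.

In these two regions different orders contribute separately. For one order write $E_z=e(x)e^{i\Phi_m}$, $H_z=b(x)e^{i\Phi_m}$ and $\Lambda=\varepsilon\omega_m^2-k_m^2$. For $\Lambda\neq0$ the remaining components are given by the waveguide formulas

$$
\mathbf E_\perp=\frac i\Lambda(k_m\nabla_\perp E_z-\omega_m\hat{\mathbf z}\times\nabla_\perp H_z),\qquad
\mathbf H_\perp=\frac i\Lambda(k_m\nabla_\perp H_z+\varepsilon\omega_m\hat{\mathbf z}\times\nabla_\perp E_z).
$$

On substitution the terms mixing $e$ and $b$ cancel. One finds $S_x=\omega_mA$ and $\Pi_{xz}=k_mA$, with

$$
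A=\frac2\Lambda\mathrm{Im}(\varepsilon e^*e'+b^*b'),\qquad
T=\frac1\Lambda\left(\varepsilon|e'|^2+\varepsilon g^2|e|^2+|b'|^2+g^2|b|^2\right). \tag{15}
$$

A propagating order thus carries an outward flux $A_{\alpha m}\ge0$ and contributes $g_{\alpha m}A_{\alpha m}$ to $T$. A single decaying or grazing wave contributes to neither quantity, and this is also true when $\Lambda=0$. The order (7), for which $\Lambda=-\kappa_0^2$, contributes $-4\eta_1\kappa\,\mathrm{Im}\,r$ to $A$ and $-4\eta_1\kappa^2\mathrm{Re}\,r$ to $T$. With $A_\alpha=\sum_mA_{\alpha m}$ we obtain

$$
A_1+A_2=4\eta_1\kappa\,\mathrm{Im}\,r,\qquad 0\le T_-\le pA_2,\qquad T_+\ge-4\eta_1\kappa^2\,\mathrm{Re}\,r. \tag{16}
$$

Together with (14) this gives

$$
\overline J\le4\eta_1\kappa\,(\kappa\,\mathrm{Re}\,r+p\,\mathrm{Im}\,r). \tag{17}
$$

Let $w_{\alpha m}$ be the energy radiated into order $m$ in medium $\alpha$, per unit $z$, $\omega$ and $k_y$. The energy flux of the order (7) is the work done by the charge. Since $S_x=\omega_mA$ for every order, the first relation in (16) becomes the Manley–Rowe relation

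$$
\sum_{\alpha,m}\frac{\omega}{\omega_m}\,w_{\alpha m}=w. \tag{18}
$$

A bound on $w$ therefore bounds the intensity of every order, and their sum. For propagating orders $\omega_m/\omega\le(1-v_0/v)/(1-|v_0|\sqrt{\varepsilon_2})$, which is close to unity for an acoustic wave. The distribution in the azimuthal angle $\varphi$ of [2] follows from $dk_y=g_{\alpha m}d\varphi$.

## 3 Auxiliary scalar problem

Consider the equation

$$
\psi_{tt}=\nabla\cdot(\eta\nabla\psi), \tag{19}
$$

with $\psi$ and $\zeta=\eta\nabla s\cdot\nabla\psi-s_t\psi_t$ continuous across the interface. We look for $\psi=\sum_mu_m(x)e^{\pm i\Phi_m}$, with either choice of sign. For $x>0$ we require $u_0=e^{\kappa x}+\rho e^{-\kappa x}$ and $u_m\propto e^{ig_{1m}x}$ for $m\ne0$. For $x<-h$ we require $u_m\propto e^{-ig_{2m}x}$. Everything in this section holds for both signs.

Continuity of $\psi$ gives $[\nabla\psi]=[\psi_x]\nabla s$ and $[\psi_t]=s_t[\psi_x]$. Introduce the vector

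$$
\mathbf V=(-\psi_z,\,0,\,\psi_x).
$$

Its normal component is continuous. Its tangential component is $\mathbf n\cdot\nabla\psi$, and $[\zeta]=0$ gives $[(\eta-v_n^2)\,\mathbf n\cdot\nabla\psi]=0$. Hence $\mathbf V_2=Q\mathbf V_1$, with the same matrix as in (11).

Put $L=\eta|\nabla\psi|^2-|\psi_t|^2$. The momentum current

$$
C^t=-2\mathrm{Re}\,\psi_x^*\psi_t,\qquad \mathbf C=2\eta\,\mathrm{Re}\,\psi_x^*\nabla\psi-L\hat{\mathbf x} \tag{20}
$$

is conserved in each medium. Its jump in (9) is $2\mathrm{Re}\,\zeta[\psi_x]^*-[L]$. Writing $2\zeta=\zeta_1+\zeta_2$, we find that this equals $-J_\psi$, where

$$
J_\psi=(\eta_1-\eta_2)\,\mathrm{Re}\,\nabla\psi_1^*\cdot\nabla\psi_2=(\eta_1-\eta_2)\left(\mathbf V_1^*\cdot Q\mathbf V_1+k_y^2|\psi|^2\right)\ge0. \tag{21}
$$

In this section $T(x)$ stands for $\overline{C^x}$. By (9) and (21) it does not increase with $x$, so $T(x)\le T_-$.

The current $\psi^*(-\psi_t,\eta\nabla\psi)$ has no jump, and its divergence is the real quantity $L$. Thus $A=2\,\mathrm{Im}\,\overline{\eta\psi^*\psi_x}$ is constant. Further, the functions

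$$
G=\mathrm{Re}\,\overline{\eta\psi^*\psi_x},\qquad Y=\overline{\eta|\psi_x|^2},\qquad M=\overline{\eta|\psi|^2}
$$

satisfy

$$
G'=\overline L=2Y-T\ge2Y-T_-,\qquad G^2\le MY,\qquad dM\ge2G\,dx. \tag{22}
$$

The last inequality holds because $\eta$ does not decrease with $x$.

Outside the grooves a single order has $|A|=2\eta|\mathrm{Im}\,u^*u'|$ and $T=\eta(|u'|^2+g^2|u|^2)$. Relations (16) and (17) therefore hold unchanged, with $\rho$ and $J_\psi$ in place of $r$ and $J$:

$$
A_1+A_2=4\eta_1\kappa\,\mathrm{Im}\,\rho,\qquad 0\le T_-\le pA_2,\qquad \overline{J_\psi}\le4\eta_1\kappa(\kappa\,\mathrm{Re}\,\rho+p\,\mathrm{Im}\,\rho). \tag{23}
$$

The expansions also give

$$
G(-h)\ge0,\qquad -G(0)=\eta_1\kappa(|\rho|^2-1)+\eta_1\sum_{m\ne0}\mathrm{Im}\,g_{1m}\,|u_m(0)|^2. \tag{24}
$$

The solution exists and is unique. Indeed, without an incident wave $A_1=A_2=T_-=0$, while $G\ge0$ below the interface and $G\le0$ above it. Then (22) forces $\psi_x\equiv0$. A surviving order would need $g_{1m}=g_{2m}=0$, that is $\omega_m=0$, which was excluded. In the variables $x,\xi$ the principal part of (19) is $\eta\partial_x^2+(\eta-v_0^2)\partial_\xi^2$. The variational problem in a layer containing the interface is therefore coercive up to a compact term, as for a static grating [8]. Existence follows from the Fredholm alternative, and smoothness on each side from elliptic regularity.

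We now estimate $\rho$ in two ways. First, integrating $G'\ge-T_-$ across the grooves gives $-G(0)\le hT_-$. By (23) and (24),

$$
|\rho|^2\le1+4ph\,\mathrm{Im}\,\rho,\qquad\text{and hence}\qquad|\rho|\le1+4ph. \tag{25}
$$

The second estimate does not involve $h$. Put $Z=G^2-T_-M$. Wherever $G<0$ and $Z>0$, Eq. (22) gives

$$
G'\ge\frac{2Z}{M}+T_->0,\qquad dZ\le\frac{4GZ}{M}\,dx\le0.
$$

So if $G<0$ and $Z>0$ just above the crests, both inequalities persist as $x$ decreases. This contradicts $G(-h)\ge0$. Therefore, for $\mu>0$,

$$
-G(0)\le\sqrt{T_-M(0^+)}\le\frac\mu2M(0^+)+\frac{T_-}{2\mu}. \tag{26}
$$

Here $M(0^+)=\eta_1|1+\rho|^2+\eta_1\sum_{m\neq0}|u_m(0)|^2$. The decaying orders with $m\ne0$ in $\mu M/2$ are smaller than the corresponding terms of (24) and can be dropped from both sides. The propagating orders contribute at most $A_1/4$, since $A_1=2\eta_1\sum_m\mathrm{Re}\,g_{1m}|u_m(0)|^2$. If such orders exist then $\mu\le p$, so in all cases $A_1/4\le pA_1/2\mu$. Using (23) and $\mu\le\kappa$, we get

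$$
|\rho|^2-1\le\tfrac12(1+|\rho|)^2+\frac{2p}{\mu}\,\mathrm{Im}\,\rho.
$$

Division by $1+|\rho|$ gives $|\rho|\le3+4p/\mu$. Combining this with (25),

$$
|\rho|\le R\equiv\min\left\{1+4ph,\ 3+\frac{4p}{\mu}\right\}. \tag{27}
$$

The current (20) also yields uniqueness for the electromagnetic problem. Without an incident wave the balance of $A$ excludes propagating orders. Then $T_\pm=0$, and (12) and (14) give $\mathbf D=0$ on both sides of the interface.

Take as $\psi$ any Cartesian component of $\mathbf E$ in one medium. It solves the wave equation there and vanishes on the interface. Far from the interface the mean flux of (20) is zero, while on the interface

$$
s_tC^t+\nabla s\cdot\mathbf C=(\eta|\nabla s|^2-s_t^2)\,|\psi_x|^2,
$$

with a positive coefficient. Hence $\psi_x=0$ there as well. The equation in $x,\xi$ is elliptic with constant coefficients, so zero Cauchy data imply $\mathbf E=0$. Faraday's law and $\omega_m\ne0$ give $\mathbf H=0$ outside the grooves, and by analyticity everywhere. In particular, the surface supports neither guided modes nor bound states in the continuum.

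## 4 Upper limit on the intensity

For $k_y=0$, take the scalar solution with the upper sign. The fields $\mathbf D=\mathbf V$, $\mathbf H=(0,\psi_t,0)$ satisfy Maxwell's equations, the conditions (10) and the normalization (7). By uniqueness,

$$
r=\rho\qquad\text{for }k_y=0. \tag{28}
$$

For $k_y\ne0$ the polarizations mix and there is no such reduction. Nevertheless, the two coefficients can be compared. Let $\psi$ now be the scalar solution with the lower sign, and form the current

$$
\begin{aligned}
C^t&=D_z\psi_t+H_y\psi_x-H_x\psi_y, &\quad C^x&=-H_y\psi_t-E_z\psi_x-E_x\psi_z,\\
C^y&=H_x\psi_t-E_z\psi_y-E_y\psi_z, &\quad C^z&=E_x\psi_x+E_y\psi_y-E_z\psi_z.
\end{aligned} \tag{29}
$$

It depends only on $x$ and $\xi$. In each medium Maxwell's equations give

$$
\partial_tC^t+\nabla\cdot\mathbf C=D_z(\psi_{tt}-\eta\nabla^2\psi)=0.
$$

On the interface,

$$
s_tC^t+\nabla s\cdot\mathbf C=a\psi_t+b\psi_x-(D_x+s_zD_z)\,\eta\psi_z-(s_tH_x-s_zE_y)\,\psi_y,
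$$

where now $a=s_tD_z-H_y$ and $b=s_tH_y+s_zE_x-E_z$. By (10), the quantities $a$, $b$ and both brackets are continuous, and so is $\psi_y$. Evaluating the electromagnetic field on side 1, we find the jump

$$
\left((s_t^2-\eta_1)D_{1z}+\eta_1s_zD_{1x}\right)[\psi_x]-(D_{1x}+s_zD_{1z})\,[\eta\psi_z].
$$

We use $s_z[\psi_x]=[\psi_z]$, together with $s_t^2[\psi_x]-s_z[\eta\psi_z]=[\eta\psi_x]$, which is the condition $[\zeta]=0$. The jump then reduces to

$$
(\eta_1-\eta_2)(D_{1z}\psi_{2x}-D_{1x}\psi_{2z})=(\eta_1-\eta_2)\,\mathbf D_1\cdot Q\mathbf V_1.
$$

Outside the grooves, Faraday's law turns $\overline{C^x}$ into the sum of Wronskians $\sum_m(e_m'u_m-e_mu_m')$, where $e_m(x)$ is the amplitude of $E_z$ in order $m$. The functions $e_m$ and $u_m$ are proportional in every order except the zero order above the surface. There the Wronskian equals $2\eta_1\kappa\kappa_0(r+\rho)$. Thus (9) gives the exact relation

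$$
2\eta_1\kappa\kappa_0\,(r+\rho)=(\eta_1-\eta_2)\,\overline{\mathbf D_1\cdot Q\mathbf V_1}. \tag{30}
$$

The right side contains the same positive form as (12) and (21). By the Cauchy–Schwarz inequality its squared modulus is at most $\overline J\;\overline{J_\psi}$. This is why the slope of the profile drops out. From (17) and (23),

$$
\kappa_0^2\,|r+\rho|^2\le4\,(\kappa\,\mathrm{Re}\,r+p\,\mathrm{Im}\,r)(\kappa\,\mathrm{Re}\,\rho+p\,\mathrm{Im}\,\rho). \tag{31}
$$

Put $B=|r||\rho|+\mathrm{Re}\,r\rho^*$, so that $B\le2|r||\rho|$. The inequality $2\cos\theta_1\cos\theta_2\le1+\cos(\theta_1-\theta_2)$ bounds the right side of (31) by $2(\kappa^2+p^2)B$. On the left, $|r+\rho|^2=(|r|-|\rho|)^2+2B$. Hence

$$
\kappa_0^2\,(|r|-|\rho|)^2\le4(k_y^2+p^2)\,|r||\rho|.
$$

If $p=0$, no order propagates and $w=0$. Otherwise we use (6) and solve the quadratic inequality:

$$
\kappa_0^2\,|r|\le\left(k_*+\sqrt{k_*^2+\kappa_0^2}\right)^2|\rho|. \tag{32}
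$$

Equations (8), (27) and (32) give the main result. **Under the conditions (2), for every smooth periodic profile, $w$ vanishes for $|k_y|\ge k_*$ and otherwise satisfies**

$$
\boxed{\;w(\omega,k_y)\le\frac{q^2e^{-2\kappa d}}{\pi\varepsilon_1\omega\kappa}\left(k_*+\sqrt{k_*^2+\kappa_0^2}\right)^2\min\left\{1+4ph,\ 3+\frac{4p}{\mu}\right\}.\;} \tag{33}
$$

For emission in the plane $y=0$, Eq. (28) gives the stronger bound

$$
w(\omega,0)\le\frac{q^2\kappa_0}{\pi\varepsilon_1\omega}\,e^{-2\kappa_0d}\,R. \tag{34}
$$

Using $p\le k_*$ and $\int dk_y\,e^{-2\kappa d}/\kappa=2K_0(2\kappa_0d)$, where $K_0$ is the Macdonald function, we obtain for all directions together

$$
\frac{dW}{dz\,d\omega}\le\frac{2q^2}{\pi\varepsilon_1\omega}\left(k_*+\sqrt{k_*^2+\kappa_0^2}\right)^2(1+4k_*h)\,K_0(2\kappa_0d). \tag{35}
$$

The right side of (35) contains neither the period nor the shape of the wave, and it holds at Rayleigh anomalies. The factor $|\chi|^2/\mathrm{Im}\,\chi$ of [5] has been replaced by a finite expression. There is no conflict with the divergence found in [5], where a dense layer lies on a rarer substrate. In that structure the momentum jumps (12) do not all have the same sign.

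The second alternative in (33) shows that deepening the grooves cannot raise the intensity indefinitely. This survives integration over $k_y$, provided that no order grazes in the upper medium at $k_y=0$. In that case $\mu$ vanishes at only finitely many $k_y$, each time as a square root, so $1/\mu$ is integrable.

Let us examine how close the bounds are to the truth, for $v_0=0$ and $k_y=0$. A flat interface has

$$
r=\frac{\eta_1\kappa+i\eta_2g_{20}}{\eta_1\kappa-i\eta_2g_{20}}.
$$

At $v^2=(\varepsilon_1^2+\varepsilon_2^2)/\big(\varepsilon_1\varepsilon_2(\varepsilon_1+\varepsilon_2)\big)$ this equals $i$. Then (34) is an equality, so its constant cannot be lowered.

The term $p/\mu$ is also of the right order. For this remark alone we rely on the homogenization limit [14]: when the period tends to zero at fixed groove shape, the field tends to the solution of

$$
(\overline\eta\,u')'+\omega^2\left(1-\frac{1}{v^2\,\overline\varepsilon}\right)u=0.
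$$

Let $\varepsilon_2v^2>1$, so that $p=g_{20}$ and $\mu=\kappa$ for small periods. Take profiles approaching a rectangular one, with $\overline\varepsilon$ slightly above $1/v^2$. The normal wave number $g$ in the layer is then real and small.

As $h$ varies, the impedance $\mathcal Z=u/(\overline\eta u')$ at the top of the layer runs round a circle. Its diameter has the end points $i/(\eta_2p)$ and $i\eta_2p/(\overline\eta g)^2$. As $g\to0$ the circle tends to the line $\mathrm{Im}\,\mathcal Z=1/(\eta_2p)$. We have $r=(\eta_1\kappa\mathcal Z-1)/(\eta_1\kappa\mathcal Z+1)$, and choosing $\mathrm{Re}\,\mathcal Z=-1/(\eta_1\kappa)$ gives

$$
\mathrm{Im}\,r\to\frac{\varepsilon_1}{\varepsilon_2}\,\frac{2p}{\mu}. \tag{36}
$$

This is to be compared with the upper limit $3+4p/\mu$. For fast electrons, $p/\mu\gg1$, the two differ only by the factor $2\varepsilon_2/\varepsilon_1$.

At $k_y=0$ the general bound (33) exceeds (34) by the factor $(k_*+\sqrt{k_*^2+\kappa_0^2})^2/\kappa_0^2$. This factor tends to unity for slow electrons, and is about $2.4$ for $v=0.3$, $\varepsilon_1=1$, $\varepsilon_2=2.1$. For ultrarelativistic electrons in vacuum it grows as $4\varepsilon_2\gamma^2$, with $\gamma$ the Lorentz factor. We do not claim that (33) is sharp in that regime.

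## 5 Bunch form factor and coherent effects

Consider $N$ charges with the same velocity and initial positions $(d+X_j,Y_j,Z_j)$. We take $X_j\ge0$, so that $d$ is the clearance between the bunch and the crests. By (3), each charge produces the same incident wave up to a constant factor. The uniqueness shown in Section 3 then gives the factorization of [2], now without continuing the plane-wave expansions into the grooves:

$$
w^{(N)}_{\alpha m}=S_N\,w_{\alpha m},\qquad S_N=\Big|\sum_{j=1}^Ne^{-\kappa X_j-ik_yY_j-i\omega Z_j/v}\Big|^2.
$$

For independent, identically distributed positions,

$$
\langle S_N\rangle=N\langle e^{-2\kappa X}\rangle+N(N-1)\left|\langle e^{-\kappa X-ik_yY-i\omega Z/v}\rangle\right|^2. \tag{37}
$$

Multiplying (33) or (34) by (37) turns each form factor evaluated in [2] into a limit on the absolute intensity, for a wave of any amplitude.

The dependence on the bunch shape can be removed as well. Suppose that, at each $X$ and $Y$, the conditional probability density of $Z$ has a single maximum not exceeding $n_0$. This includes the asymmetric Gaussian and rectangular distributions of [2]. The total variation of the density is at most $2n_0$. By the standard integration by parts, its Fourier transform at $\omega/v$ is at most $2n_0v/\omega$ in modulus.

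Put $I=|q|Nn_0v$, which is the peak current when the longitudinal and transverse distributions are independent. Since $\langle e^{-\kappa X}\rangle^2\le\langle e^{-2\kappa X}\rangle$, we have

$$
q^2\langle S_N\rangle\le\langle e^{-2\kappa X}\rangle\left(Nq^2+\frac{4I^2}{\omega^2}\right). \tag{38}
$$

A thin rectangular bunch attains the coherent term at the maxima of its form factor, up to the factor $1-1/N$. It follows that the coherent part can exceed the incoherent one only for $\omega<2n_0v\sqrt N$.

Finally, (33) and (38) give a limit that involves neither the wave profile nor the details of the bunch:

$$
\boxed{\;\left\langle\frac{dW^{(N)}}{dz\,d\omega}\right\rangle\le\frac{2}{\pi\varepsilon_1\omega}\left(Nq^2+\frac{4I^2}{\omega^2}\right)\left(k_*+\sqrt{k_*^2+\kappa_0^2}\right)^2(1+4k_*h)\,K_0(2\kappa_0d).\;} \tag{39}
$$

For a prescribed spectral yield, (39) gives a lower bound on the required peak current in terms of the bunch charge, the velocity, the clearance, the permittivities, and the height and speed of the wave.

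## 6 Conclusion

The intensity radiated by a bunch above a surface wave is the product of a form factor and a single-charge intensity. For a charge in the optically rarer of two transparent media, we have bounded the second factor explicitly at each frequency and in each direction. The bound holds for all amplitudes and slopes of a travelling or static profile. It is finite in the absence of absorption, and away from Rayleigh anomalies it saturates as the grooves deepen. Consequently, the unbounded resonant enhancement possible in layered gratings cannot occur on a single dielectric interface. For a bunch with a single maximum, the coherent spectrum is limited by the peak current through (39).

The bound does not vanish as $h\to0$, so perturbation theory [3] remains the more accurate tool for very shallow waves. Absorbing media and a charge moving in the denser medium are not covered. We have not determined whether the dependence on $\mu$ near the anomalies can be removed from the height-independent bound.
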